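\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Efficient Lotteries Can Reward Every Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study randomized mechanisms for agents with weak ordinal preferences.
\citet{BBH15a} asked whether such a mechanism can be efficient and make voting strictly better than abstaining, both in the sense of stochastic dominance.
We prove that it can, for any number of agents and alternatives. The mechanism can be chosen to be anonymous or to be neutral.
With six or more alternatives, every solution has to give single votes substantial influence in arbitrarily large electorates, which rules out Nash welfare maximization and all Pareto improvements of random serial dictatorship.
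If the agents' utility differences have bounded ratios, efficiency and strict incentives can be combined with both anonymity and neutrality, arbitrarily close to Borda's rule.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a set $A$ of $m\ge 2$ alternatives and write $\Delta(A)$ for the set of \emph{lotteries} over $A$.
Agents are positive integers. A \emph{profile} $R$ consists of a finite, non-empty set $N$ of agents and a complete and transitive relation $\succsim_i$ on $A$ for each $i\in N$. Removing the agents in $S\subsetneq N$ gives the profile $R_{-S}$, and $R_{-i}$ abbreviates $R_{-\{i\}}$.
A \emph{mechanism} $f$ assigns a lottery to every profile. It is \emph{anonymous} if $f(R)$ only depends on how often each relation occurs in $R$, and \emph{neutral} if it commutes with permutations of $A$.

The most preferred alternatives of agent $i$ are her \emph{favorites}, and they form the set $T_i$.
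A \emph{cut} of $i$ is a partition $(U,L)$ of $A$ into non-empty sets such that $x\succ_i y$ for all $x\in U$ and $y\in L$. The upper parts of her cuts are nested.
Lotteries are compared by \emph{stochastic dominance (SD)}: we write $p\succsim_i q$ if $p(U)\ge q(U)$ for all cuts $(U,L)$ of $i$, and $p\succ_i q$ if, in addition, one of these inequalities is strict. Thus $p\succ_i q$ means that $p$ has higher expected utility than $q$ for every utility function that represents $\succsim_i$.

A lottery $p$ is \emph{efficient} for $R$ if there is no lottery $q$ with
\[
q\succsim_i p \text{ for all } i\in N \quad\text{and}\quad q\succ_i p\text{ for some } i\in N. \tag{efficiency}
\]
A mechanism is efficient if all of its outcomes are. It satisfies \emph{strict participation} if, for every profile $R$ with at least two agents and every $i\in N$,
\[
f(R)\succ_i f(R_{-i})\quad\text{or}\quad f(R)(T_i)=f(R_{-i})(T_i)=1. \tag{strict participation}
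\]
So every agent gains from voting unless she gets a favorite for sure either way. \emph{Strong participation} only requires $f(R)\succsim_i f(R_{-i})$. In the literature, these three properties are also called SD-efficiency, very strong SD-participation, and strong SD-participation.

\citet{BBH15b} showed that maximizing welfare removes the incentive to abstain. It does not create an incentive to vote, however, because a single ballot rarely changes the maximizer. Whether efficiency is compatible with strict participation was the main open problem of \citet{BBH15a}; see also \citet{Aziz16}. Section~\ref{sec:main} answers this question affirmatively and explains why natural candidate mechanisms fail. Section~\ref{sec:symmetric} compares the result with earlier work and studies mechanisms that are both anonymous and neutral.

\section{Efficiency and Strict Participation}\label{sec:main}

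Our mechanism first gives guarantees to the agents and then maximizes welfare subject to them. Every guarantee is a lower bound on the probability of the upper part of a cut. Pareto improvements preserve such bounds, so efficiency will be immediate.

The difficulty is to guarantee each agent more than she gets by abstaining. To this end, agents are called one at a time, in such a way that no agent influences the procedure before she is called. If she is absent at that moment, the existing guarantees are tightened. If she is present, the same slack is spent on guarantees for her. The order of the calls depends on the profile. An agent who has been called tries to eliminate her worst alternatives, and someone who would thereby lose her last favorite is called next.

\paragraph{The state.}
Given a profile $R$, let
\[
K=\max N,\qquad H=K(K+m),\qquad \eps=\frac{1}{8Km},\qquad \eps^\infty=0.
\]
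The procedure maintains two numbers $s$ and $z$ and two lists.
\begin{itemize}
\item A \emph{claim} $(U,e)$ stands for the constraint $p(U)\ge\eps^e$. Its exponent $e$ is finite.
\item A \emph{cap} $(L,b)$ stands for the constraint $p(L)\le\eps^b$. Its exponent $b$ may be $\infty$.
\end{itemize}
Initially, $s=z=5^H$ and both lists are empty.

The \emph{depth} $d(x)$ of an alternative $x$ is the largest exponent of a cap that contains $x$, or $0$ if there is no such cap. For non-empty $U\subseteq A$, let $d(U)=\min_{x\in U}d(x)$. We say that $x$ is \emph{free} if $d(x)=0$ and \emph{alive} if $d(x)<\infty$. It is a \emph{witness} of the claim $(U,e)$ if $x\in U$ and $d(x)<e$. Finally, for $L\subseteq A$, let
\[
\alpha(L)=\min\bigl(\{z\}\cup\{e\colon (V,e)\text{ is a claim all of whose witnesses lie in }L\}\bigr).
\]

\paragraph{Steps.}
A \emph{step} replaces $s$ by $s/5$ and then performs one of two operations, using the new value of $s$.
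\begin{itemize}
\item \emph{Pass.} Add $2s$ to the exponent of every cap. Subtract $2s$ from the exponent of every claim and from $z$.
\item \emph{Call agent $j$.} For every cut $(U,L)$ of $j$, add the cap $(L,\alpha(L)-s)$ if $U$ contains a free alternative, and add the claim $(U,d(U)+s)$ otherwise. All these additions are computed from the lists as they were before the call.
\end{itemize}

\paragraph{Rounds.}
Steps are grouped into \emph{rounds}, each of which has three parts.
\begin{enumerate}
\item Choose a \emph{proposal} $D\subseteq A$. Among the cuts of the most recently called agent whose lower part contains an alive alternative, let $(U,L)$ be the one with the smallest $L$. If $U$ contains a free alternative and a witness of every claim, then $D=L$. If this fails, if there is no such cut, or if nobody has been called yet, then $D=A$.
\item For $i=K,K-1,\dots,1$, perform one step as follows. If $i$ belongs to $N$, has not been called yet, and has no alive favorite outside $D$, call $i$ and go to the next round. Otherwise, pass.
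\item This part is reached only if all $K$ steps were passes. If $D=A$, stop. If $D\neq A$, add the cap $(D,\infty)$ and go to the next round.
\end{enumerate}

The first lemma shows that the guarantees never conflict.

\begin{lemma}\label{lem:invariant}
The procedure stops after at most $H$ steps and calls every agent in $N$. The following statements hold initially, after every step, and after every round.
\begin{enumerate}
\item[(a)] The number $s$ is a positive integer. The number $z$ and all finite exponents are positive integer multiples of $s$. All finite exponents of caps are less than $z$.
\item[(b)] Some alternative is free, every claim has a witness, and every agent who has not been called has an alive favorite.
\end{enumerate}
Moreover, the two operations have the following effects.
\begin{enumerate}
\item[(c)] A pass does not change which alternatives are free, alive, or witnesses of a given claim.
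\item[(d)] A call of $j$ does not change which alternatives are alive. The free alternatives that $j$ likes best remain free, and the witnesses of an old claim that $j$ likes best remain witnesses. If a cut $(U,L)$ of $j$ receives a cap, then every new claim has a witness in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every round but the last either calls a new agent or reduces the number of alive alternatives while keeping one alive. Hence there are at most $K+m$ rounds and at most $H$ steps, and $s$ remains an integer. The last round has $D=A$ and no call, so all agents have been called by then. We prove the other statements by induction along the run. For each step, $s$ denotes the value after the division, so $z$ and all old finite exponents are positive multiples of $5s$.

Consider a pass. It decreases $z$ and the exponents of claims by $2s$, so they stay positive. If the exponent of a cap is less than $z$ or less than the exponent of a claim, the difference is at least $5s$ before the pass and at least $s$ after it. The depth of a free alternative stays $0$. Hence witnesses remain witnesses. No new witnesses arise, because depths do not decrease and exponents of claims do not increase. This proves (c) and preserves (a) and (b).

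Consider a call of $j$. Since $j$ has an alive favorite, $d(U)$ is finite for all her cuts. The new exponents are therefore finite positive multiples of $s$, and those of the new caps are less than $z$. In particular, the set of alive alternatives is unchanged.

Let $x$ be a free alternative that $j$ likes best. Whenever a cut $(U,L)$ receives a cap, $U$ contains a free alternative and hence contains $x$. So $x$ remains free.
Next, let $y$ be a witness of an old claim $(V,e)$ that $j$ likes best. If $y$ belongs to a newly capped set $L$, then so do all witnesses of this claim, and the new cap has exponent $\alpha(L)-s<e$. So $y$ remains a witness.
Finally, let $(U',d(U')+s)$ be a new claim. As $U'$ contains no free alternative and the cuts of $j$ are nested, $U'\subseteq U$ for every cut $(U,L)$ that receives a cap. Thus the depths on $U'$ are unchanged, and an element of $U'$ of minimal depth is a witness. This proves (d) and preserves (a) and (b).

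When a cap $(D,\infty)$ is added, $A\setminus D$ contains a free alternative and a witness of every claim, by the choice of $D$ and by (c). It also contains an alive favorite of every uncalled agent, as the round had no call. So (a) and (b) are preserved here as well.
\end{proof}

\paragraph{The outcome.}
Let $P$ be the set of lotteries that satisfy all claims and caps in the final state. To see that $P\ne\emptyset$, put mass $\eps^e$ on one witness of each claim $(U,e)$, and put the rest on a free alternative. There are at most $Km$ claims, so this defines a lottery. A cap $(L,b)$ contains no free alternative, and if it contains a witness of $(U,e)$, then $b$ is finite and $e\ge b+1$. Hence $L$ has mass at most $Km\eps^{b+1}\le\eps^b$.

Among the maximizers in $P$ of the linear function
\[
W(p)=\sum_{i\in N}\ \sum_{(U,L)\text{ cut of }i}p(U),
\]
let $p^\circ$ be the unique one of smallest Euclidean norm, and let $u$ be the uniform lottery on its support. With the final value of $z$, define
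\[
f(R)=(1-m\eps^z)\,p^\circ+m\eps^z\,u.
\]

\begin{lemma}\label{lem:outcome}
The lottery $p=f(R)$ is efficient, and $p(T_i)>0$ for all $i\in N$. For every state that occurs during the run,
\begin{enumerate}
\item[(a)] $p(U)\ge\frac12\eps^e$ for every claim $(U,e)$,
\item[(b)] $p(L)\le 2\eps^b$ for every cap $(L,b)$, and
\item[(c)] $p(x)=0$ or $p(x)\ge\eps^z$ for every $x\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each constraint that defines $P$ is a lower bound on the probability of the upper part of a cut of an agent in $N$. A Pareto improvement of $p^\circ$ would therefore lie in $P$ and increase $W$. So $p^\circ$ is efficient. Efficiency only depends on the support \citep{ABB15}: if $q$ were a Pareto improvement of $p$, then $p^\circ+t(q-p)$ would be a lottery and a Pareto improvement of $p^\circ$ for small $t>0$.

Claims and caps are never removed or relaxed, and $z$ never increases. It thus suffices to prove (a)--(c) for the final state. Statement (a) holds because $m\eps^z\le\frac12$, and (c) holds by the definition of $f$. For finite $b$, we have $z\ge b+1$ and hence $p(L)\le\eps^b+m\eps^{b+1}\le2\eps^b$. For $b=\infty$, the set $L$ is disjoint from the support.

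If $T_i\neq A$, then the call of $i$ adds a claim on $T_i$ or a cap on $A\setminus T_i$. So $p(T_i)>0$ follows from (a) or (b).
\end{proof}

We can now compare the outcomes with and without a group of agents. Note that the assumption of the next lemma is vacuous if the group has one member.

\begin{lemma}\label{lem:compare}
Let $\emptyset\ne S\subsetneq N$, $p=f(R)$, and $q=f(R_{-S})$. Let $j$ be the first member of $S$ who is called in the run on $R$, and assume that $q(T_k)>0$ for all $k\in S\setminus\{j\}$. Then every cut $(U,L)$ of $j$ satisfies $p(U)>q(U)$ or $p(U)=1$.
\end{lemma}

\begin{proof}
Consider the step of the run on $R$ that calls $j$. Unless stated otherwise, $d$, $\alpha$, $z$, claims, and witnesses refer to the state before this step, and $s$ is the value after its division by $5$. We first show that
\begin{align}
q(x)&\le2\eps^{d(x)+2s}&&\text{for every $x$ that is not free,}\label{eq:cap}\\
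q(V)&\ge\tfrac12\eps^{e-2s}&&\text{for every claim $(V,e)$,}\label{eq:claim}\\
q(x)&\ge\eps^{z-2s}&&\text{for every $x$ with $q(x)>0$.}\label{eq:floor}
\end{align}
If $K\notin S$, the runs on $R$ and $R_{-S}$ have the same parameters. They agree up to this step, because all earlier steps for members of $S$ are passes in both runs. At this step the run on $R_{-S}$ passes. Applying Lemma~\ref{lem:outcome} to its state after the pass gives \eqref{eq:cap}--\eqref{eq:floor}.
If $K\in S$, then $j=K$ is called in the very first step, and \eqref{eq:cap} and \eqref{eq:claim} are vacuous. The run on $R_{-S}$ has parameters $\eps'>\eps$ and $H'\le H-1$. Since $5^{H'}\le3\cdot5^{H-1}=z-2s$, Lemma~\ref{lem:outcome}(c) for its initial state gives \eqref{eq:floor}.

Now let $(U,L)$ be a cut of $j$. We will use that $s\ge1$ and $2m\eps\le\frac18$.

Suppose first that $U$ contains no free alternative. Then $j$ receives the claim $(U,d(U)+s)$, and \eqref{eq:cap} yields
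\[
q(U)\le2m\eps^{d(U)+2s}<\tfrac12\eps^{d(U)+s}\le p(U).
\]

From now on, suppose that $U$ contains a free alternative, so that $j$ receives the cap $(L,\alpha(L)-s)$. If all witnesses of a claim $(V,e)$ lie in $L$, then all elements of $V\setminus L$ have depth at least $e>0$. For every such claim, \eqref{eq:cap} and \eqref{eq:claim} give
\begin{equation}\label{eq:forced}
q(L)\ge q(V)-q(V\setminus L)\ge\tfrac12\eps^{e-2s}-2m\eps^{e+2s}\ge\tfrac14\eps^{e-2s}.
\end{equation}
If $q(L)>0$, it follows from \eqref{eq:floor}, \eqref{eq:forced}, and the definition of $\alpha$ that
\[
q(L)\ge\tfrac14\eps^{\alpha(L)-2s}>2\eps^{\alpha(L)-s}\ge p(L),
\]
and so $p(U)>q(U)$.

It remains to show that $q(L)=0$ implies $p(L)=0$. In this case, \eqref{eq:forced} shows that every claim has a witness in $U$. Moreover, $q(T_k)>0$ for every $k\in N\setminus\{j\}$, either by assumption or by Lemma~\ref{lem:outcome}. By \eqref{eq:cap}, the support of $q$ consists of alive elements of $U$. Together with Lemma~\ref{lem:invariant}(d), this shows that the following holds right after the call of $j$:
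\begin{itemize}
\item[$(*)$] The most recently called agent is $j$, and $U$ contains a free alternative, a witness of every claim, and an alive favorite of every uncalled agent.
\end{itemize}
Suppose that $(*)$ holds at the start of a round and that $L$ still contains an alive alternative. Then the proposal $D$ is a subset of $L$ that contains an alive alternative. Nobody is called in this round, so the cap $(D,\infty)$ is added. By Lemma~\ref{lem:invariant}(c) and since $D\cap U=\emptyset$, statement $(*)$ still holds afterwards. This repeats until no element of $L$ is alive. Hence $p(L)=0$.
\end{proof}

The main theorem follows. Its first statement is somewhat stronger than strict participation, since it yields a strict gain on every cut where a gain is possible.

\begin{theorem}\label{thm:main}
For every finite set of alternatives, there is an efficient mechanism $f$ that satisfies strict participation. Moreover, the following holds for every profile $R$ with at least two agents.
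\begin{enumerate}
\item[(i)] For every $i\in N$ and every cut $(U,L)$ of $i$, $f(R)(U)>f(R_{-i})(U)$ or $f(R)(U)=1$.
\item[(ii)] Every non-empty $S\subsetneq N$ has a member $i$ with $f(R)(T_i)>f(R_{-S})(T_i)$ or $f(R)(T_i)=1$.
\end{enumerate}
There is a neutral mechanism with all these properties, and there is an anonymous one.
\end{theorem}

\begin{proof}
The mechanism $f$ defined above never refers to the names of alternatives and is therefore neutral. It is efficient by Lemma~\ref{lem:outcome}. Statement (i) is Lemma~\ref{lem:compare} for $S=\{i\}$, and it implies strict participation.

For (ii), let $q=f(R_{-S})$. If $q(T_k)=0$ for some $k\in S$, take $i=k$ and use Lemma~\ref{lem:outcome}. Otherwise, take the agent $j$ of Lemma~\ref{lem:compare}. Either $T_j=A$, or the lemma applies to the cut $(T_j,A\setminus T_j)$.

To obtain an anonymous mechanism, number the preference relations on $A$ from $1$ to $M$. If relation $r$ occurs $n_r$ times in a profile, give its copies the names $r,M+r,\dots,(n_r-1)M+r$, and apply $f$ to the renamed profile. Removing a group of agents removes a group with the same preferences from the renamed profile and leaves the remaining names and their relations unchanged. So efficiency, (i), and (ii) carry over.
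\end{proof}

By (ii), no group can abstain in such a way that all its members strictly gain. This is the property that \citet{BBH15b} call ordinal participation. The gains in Theorem~\ref{thm:main} shrink very quickly as the electorate grows, but this can be avoided.

\begin{corollary}\label{cor:rate}
For every $m$, there are a constant $c>0$ and an anonymous, efficient mechanism $F$ that satisfies strict participation and has the following property. If $R$ has $n\ge2$ agents and $(U,L)$ is a cut of agent $i$ with $F(R_{-i})(U)<1$, then $F(R)(U)\ge F(R_{-i})(U)+c/n^2$.
\end{corollary}

\begin{proof}
Let $\bar f(R)$ be the outcome of the anonymous mechanism above when only one copy of each relation in $R$ is kept. It takes finitely many values. Let $t_k$ be $\bar f(R)$ conditioned on $T_k$, which is well defined by Lemma~\ref{lem:outcome}. For a small constant $\lambda>0$, put
\[
F(R)=(1-\lambda)\bar f(R)+\frac{\lambda}{n+1}\Bigl(\bar f(R)+\sum_{k\in N}t_k\Bigr).
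\]
This lottery has the same support as $\bar f(R)$. So it is efficient, and $F(R_{-i})(U)=1$ implies $F(R)(U)=1$. Now let $F(R_{-i})(U)<1$. If the relation of $i$ does not occur in $R_{-i}$, then $\bar f(R)(U)-\bar f(R_{-i})(U)$ is one of finitely many positive numbers, and the gain under $F$ is bounded away from $0$ if $\lambda$ is small enough. Otherwise $\bar f(R)=\bar f(R_{-i})$, and since $t_i(L)=0$, the probability of $L$ falls by at least $\lambda\bar f(R)(L)/(n(n+1))$. Here $\bar f(R)(L)$ is again one of finitely many positive numbers.
\end{proof}

In these mechanisms, one additional ballot can change the other agents' prospects by a large factor. The next theorem shows that some sensitivity of this kind is unavoidable.
Fix six distinct alternatives $a_1,b_1,a_2,b_2,a_3,b_3$. A \emph{transversal} is one of the eight sets that consist of one element from each pair $\{a_t,b_t\}$. In a \emph{transversal profile}, every agent has two indifference classes, and her favorites form a transversal. There is no bound on the number of agents.

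\begin{theorem}\label{thm:sensitive}
Let $m\ge6$, and let $f$ be an efficient mechanism that satisfies strong participation. Let $R$ be a transversal profile, and let $\mu$ be the smallest probability of a transversal under $f(R)$. Then one can add at most two agents to $R$ so that the arrival of the last one changes the probability of some transversal by at least $\mu/36$.
\end{theorem}

\begin{proof}
For a profile $Q$, let $c_t(Q)=\min\{f(Q)(a_t),f(Q)(b_t)\}$. The smallest probability of a transversal under $f(Q)$ is $\mu(Q)=c_1(Q)+c_2(Q)+c_3(Q)$. Write $c_t=c_t(R)$ and number the pairs so that $c_1\ge\mu/3$. Let $X=A\setminus\{a_2,b_2,a_3,b_3\}$, and consider two new agents with the indifference classes
\[
i\colon\ \{a_3\}\succ\{a_2,b_2\}\succ X\succ\{b_3\},\qquad
j\colon\ \{a_2\}\succ\{a_3,b_3\}\succ X\succ\{b_2\}.
\]
The profiles $R$, $R+i$, $R+j$, and $R+i+j$ are linked by four arrivals. Let $\eta$ be the largest change in the probability of a transversal caused by one of them.

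Each arrival changes $\mu(\cdot)$ by at most $\eta$. It changes $f(\cdot)(a_t)-f(\cdot)(b_t)$ by at most $2\eta$, since this is the difference between the probabilities of two transversals. When $i$ arrives, strong participation implies that the probability of $a_3$ does not fall and that of $b_3$ does not rise. So each of them, and hence $c_3(\cdot)$, changes by at most $2\eta$. Likewise, $c_2(\cdot)$ changes by at most $2\eta$ when $j$ arrives.

Efficiency implies $c_1(R+i)=0$. Otherwise, moving the same small mass from $a_1$ to $a_2$ and from $b_1$ to $b_2$ would benefit $i$ and preserve the probability of every transversal. Therefore
\[
c_2(R+i)\ge(\mu-\eta)-(c_3+2\eta)=c_1+c_2-3\eta,
\]
and so $c_2(R+i+j)\ge c_1+c_2-5\eta$. Letting $j$ arrive first gives $c_3(R+i+j)\ge c_1+c_3-5\eta$ in the same way. Adding these inequalities, we get
\[
\mu+2\eta\ge\mu(R+i+j)\ge\mu+c_1-10\eta.
\]
Hence $\eta\ge c_1/12\ge\mu/36$.
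\end{proof}

\section{Symmetric Mechanisms}\label{sec:symmetric}

Earlier positive results either restrict the preferences or weaken one of the two properties. Efficiency and strict participation are satisfied by random dictatorship if preferences are strict \citep{BBH15a}, and by Nash welfare maximization if they are dichotomous \citep{ABM20}. For arbitrary weak preferences, \citet{BBH15a} showed that the uniform lottery over Borda winners is efficient and satisfies strong participation. They also showed that strict participation is satisfied by \emph{random serial dictatorship (RSD)}, in which the agents, in random order, narrow the remaining alternatives down to those they like best. The same holds for a rule of \citet{ALR18}. These two rules avoid Pareto dominated alternatives, but neither is efficient.

This suggests two routes to Theorem~\ref{thm:main}. One could replace the outcome of RSD by an efficient Pareto improvement. Or one could maximize Nash welfare, the product of the expected utilities, after representing each relation by a utility function with maximum $1$ and (unless it is constant) minimum $0$. Theorem~\ref{thm:sensitive} closes both routes.

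\begin{corollary}\label{cor:rsd}
Let $m\ge6$. No efficient mechanism that satisfies strong participation is always at least as good as RSD for all agents, and no such mechanism always maximizes Nash welfare.
\end{corollary}

\begin{proof}
Let $R^k$ be a transversal profile with $k$ agents for each transversal. Let $Q^k$ arise from $R^k$ by adding at most two agents of the kind used in the proof of Theorem~\ref{thm:sensitive}, and let $p_k$ be its outcome. By that proof, it suffices to show that $p_k(T)\to\frac12$ for every transversal $T$ and every such sequence $(Q^k)$. Let $\bar T$ be the transversal disjoint from $T$, so that $p_k(T)+p_k(\bar T)\le1$.

Under RSD, with probability tending to $1$, all eight kinds of agents of $R^k$ act before any added agent does. They leave a single alternative, which by symmetry is uniformly distributed over the six. So a mechanism that is at least as good as RSD has $\liminf p_k(T)\ge\frac12$ for all $T$, which gives $p_k(T)\to\frac12$.

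If $p_k$ maximizes Nash welfare, a comparison with the uniform lottery over the six alternatives gives $\prod_T(2p_k(T))^k\ge1/36$. Since $4p_k(T)p_k(\bar T)\le1$ for all $T$, each of these products tends to $1$. Again $p_k(T)\to\frac12$.
\end{proof}

The mechanisms of Section~\ref{sec:main} settle the existence question, but they give almost all probability to the favorites of one agent. A more even-handed mechanism exists if arbitrarily lopsided utility functions are excluded. We state this for the skew-symmetric bilinear (SSB) utility functions used by \citet{BBH15b}. Such a function is a skew-symmetric matrix $\phi\in\mathbb R^{A\times A}$, and $p$ is preferred to $q$ if
\[
\phi(p,q)=\sum_{x,y\in A}p(x)q(y)\phi(x,y)>0.
\]
For $\delta\in(0,1)$, call $\phi$ \emph{$\delta$-consistent} with $\succsim_i$ if $\phi(x,y)\in[\delta,1]$ whenever $x\succ_i y$, and $\phi(x,y)=0$ whenever $x\sim_i y$. Taking $\phi(x,y)=u(x)-u(y)$, this covers every utility function $u\colon A\to[0,1]$ that represents $\succsim_i$ and whose distinct values are at least $\delta$ apart.

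Let $v_i(x)=|\{y\colon x\succ_i y\}|-|\{y\colon y\succ_i x\}|$. The \emph{Borda winners} are the maximizers of $\sum_{i\in N}v_i$. The following proof raises scores on behalf of unsatisfied agents, an idea taken from the sequential utilitarian rule of \citet{BBPS21} for dichotomous preferences.

\begin{theorem}\label{thm:symmetric}
For every $\delta\in(0,1)$, there is an anonymous, neutral, and efficient mechanism $g$ that selects a Borda winner with probability at least $1-\delta$ and has the following property. For every profile $R$ with at least two agents, every $i\in N$, and every $\phi$ that is $\delta$-consistent with $\succsim_i$,
\[
\phi(g(R),g(R_{-i}))>0\quad\text{or}\quad g(R)(T_i)=g(R_{-i})(T_i)=1.
\]
\end{theorem}

\begin{proof}
Let $h=2^{-m}$ and $\rho=\delta/(16m^3)$, and define $\theta\in(0,1)$ by $\theta^h=\rho$. Given $R$, let $\mathcal T=\{T_k\colon k\in N\}$, without multiplicities. Start with the scores $\sigma_0=\sum_{k\in N}v_k$, and let $B$ be their maximum. At time $t\ge0$, let $Z_t=\{x\colon\sigma_t(x)=B\}$, and let the score of each $x$ grow at the rate
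\[
|\{T\in\mathcal T\colon x\in T\text{ and }T\cap Z_t=\emptyset\}|\le2^m.
\]
A score stops growing when it reaches $B$, so the rates change at most $m$ times. After finite time, $Z_t$ meets every set in $\mathcal T$ and the process ends. If $x$ reaches $B$ at a time $t>0$, it gets probability $\theta^t$. If it never reaches $B$, it gets probability $0$. The remaining probability is divided equally among the Borda winners $Z_0$.

The initial scores are integers, so no alternative outside $Z_0$ reaches $B$ before time $h$. These alternatives thus have total probability at most $m\rho\le\min\{\delta,\frac12\}$, and every Borda winner has probability at least $1/(2m)$. The mechanism $g$ so defined is anonymous and neutral. The final score has the form $\sum_{k\in N}(v_k+\beta_k\mathbf 1_{T_k})$ with all $\beta_k\ge0$, and the $k$th summand represents $\succsim_k$. Since $g(R)$ is supported on the maximizers of this sum, it is efficient.

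Let $p=g(R)$ and $q=g(R_{-i})$, and use primes for the process on $R_{-i}$. For $x\in Z_0$ and $y\in Z_0'$,
\[
v_i(x)-v_i(y)=\bigl(\sigma_0(x)-\sigma_0(y)\bigr)+\bigl(\sigma_0'(y)-\sigma_0'(x)\bigr)\ge0,
\]
with equality if and only if $x,y\in Z_0\cap Z_0'$. If $Z_0\ne Z_0'$, then all pairs in $Z_0\times Z_0'$ have $\phi(x,y)\ge0$ and one of them has $\phi(x,y)\ge\delta$. Hence
\[
\phi(p,q)\ge\frac{\delta}{4m^2}-2m\rho>0.
\]

Now assume that $Z_0=Z_0'$. This set then lies in a single indifference class $C$ of $i$. Let $A^+$ and $A^-$ be the sets of alternatives above and below $C$, and consider the deficits $\gamma_t=B-\sigma_t\ge0$ and $\gamma_t'=B'-\sigma_t'\ge0$. At time $t=0$,
\begin{equation}\label{eq:deficit}
\gamma_t=\gamma_t'\text{ on }C,\qquad
\gamma_t\le\gamma_t'-1\text{ on }A^+,\qquad
\gamma_t\ge\gamma_t'+1\text{ on }A^-.
\end{equation}
Let $t^*\in(0,\infty]$ be the first time at which an alternative outside $C$ has deficit $0$ in one of the two processes. The families $\mathcal T$ and $\mathcal T'$ differ at most in $T_i$. Either $T_i=C$, in which case $T_i$ never raises a score, or $T_i\subseteq A^+$. So, as long as $Z_t=Z_t'$, the two processes have the same rates on $C\cup A^-$, and the process on $R$ has at least the same rates on $A^+$. By induction over the times at which the rates change, $Z_t=Z_t'$ for $t<t^*$, and \eqref{eq:deficit} holds for all finite $t\le t^*$.

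If $t^*=\infty$, then $p(C)=q(C)=1$. Since $p(T_i)>0$, we have $C=T_i$, as required.

If $t^*<\infty$, then \eqref{eq:deficit} gives $\gamma'_{t^*}\ge1$ on $A^+$ and $\gamma_{t^*}\ge1$ on $A^-$. These deficits cannot vanish before time $t^*+h$, so
\[
p(A^-)+q(A^+)\le m\rho\,\theta^{t^*}.
\]
Moreover, by the choice of $t^*$, either $p(x)=\theta^{t^*}$ for some $x\in A^+$, or $q(y)=\theta^{t^*}$ for some $y\in A^-$. Pairing this alternative with a Borda winner contributes at least $\delta\theta^{t^*}/(2m)$ to $\phi(p,q)$. A term $p(x)q(y)\phi(x,y)$ can only be negative if $x\in A^-$ or $y\in A^+$. Therefore
\[
\phi(p,q)\ge\theta^{t^*}\Bigl(\frac{\delta}{2m}-m\rho\Bigr)>0.\qedhere
\]
\end{proof}

The SSB function with $\phi(x,y)=1$ whenever $x\succ_i y$ and $\phi(x,y)=0$ whenever $x\sim_i y$ is $\delta$-consistent for every $\delta$. It defines the \emph{pairwise comparison (PC)} preferences over lotteries. Strict PC-participation and PC-efficiency are defined as in Section~\ref{sec:intro}, with these preferences in place of stochastic dominance.

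\begin{corollary}\label{cor:pc}
For every finite set of alternatives, some anonymous, neutral, and efficient mechanism satisfies strict PC-participation.
\end{corollary}

Efficiency cannot be strengthened to PC-efficiency here: \citet{BLS23} proved that no anonymous and neutral mechanism is PC-efficient and satisfies strict PC-participation if $m\ge4$.

One question is left open. Theorem~\ref{thm:main} covers all utility functions at once and provides anonymity or neutrality. Theorem~\ref{thm:symmetric} provides both, but its mechanism depends on $\delta$. We do not know whether a single anonymous and neutral mechanism can be efficient and satisfy strict participation.

\begin{thebibliography}{9}

\bibitem[Aziz(2016)]{Aziz16}
H.~Aziz.
Participation incentives in randomized social choice.
arXiv:1602.02174, 2016.

\bibitem[Aziz et~al.(2015)]{ABB15}
H.~Aziz, F.~Brandl, and F.~Brandt.
Universal Pareto dominance and welfare for plausible utility functions.
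\emph{Journal of Mathematical Economics}, 60:123--133, 2015.

\bibitem[Aziz et~al.(2018)]{ALR18}
H.~Aziz, P.~Luo, and C.~Rizkallah.
Rank maximal equal contribution: A probabilistic social choice function.
In \emph{Proceedings of the 32nd AAAI Conference on Artificial Intelligence}, 2018. arXiv:1705.00544.

\bibitem[Aziz et~al.(2020)]{ABM20}
H.~Aziz, A.~Bogomolnaia, and H.~Moulin.
Fair mixing: The case of dichotomous preferences.
\emph{ACM Transactions on Economics and Computation}, 8(4), 2020. arXiv:1712.02542.

\bibitem[Brandl et~al.(2015a)]{BBH15a}
F.~Brandl, F.~Brandt, and J.~Hofbauer.
Incentives for participation and abstention in probabilistic social choice.
In \emph{Proceedings of the 14th International Conference on Autonomous Agents and Multiagent Systems}, 2015.

\bibitem[Brandl et~al.(2015b)]{BBH15b}
F.~Brandl, F.~Brandt, and J.~Hofbauer.
Welfare maximization entices participation.
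arXiv:1508.03538, 2015.

\bibitem[Brandl et~al.(2021)]{BBPS21}
F.~Brandl, F.~Brandt, D.~Peters, and C.~Stricker.
Distribution rules under dichotomous preferences: Two out of three ain't bad.
In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, 2021.

\bibitem[Brandt et~al.(2023)]{BLS23}
F.~Brandt, P.~Lederer, and W.~Suksompong.
Incentives in social decision schemes with pairwise comparison preferences.
\emph{Games and Economic Behavior}, 142, 2023. arXiv:2204.12436.

\end{thebibliography}

\end{document}
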